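\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\VV{\mathcal{V}}
\def\LL{\mathcal{L}}
\def\pp{\mathfrak{p}}
\def\tr{\operatorname{tr}}
\def\eref#1{Eq.\ (\ref{#1})}

\begin{document}

\title{Dimension bounds for all spins from the\\ averaged null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an additive constant, the best lower bound on the dimension of a four-dimensional conformal field of arbitrary spin that follows from the averaged null energy condition for its 3-point function with the stress tensor. The bound also holds in higher dimensions. We also prove the conjecture of C\'ordova and Diab that fields of type $(k,\bar k)$ with $|k-\bar k|>4$ are separated from the unitarity bound by a gap.
\end{abstract}

\section{Introduction}
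\label{Intro}

The averaged null energy condition (ANEC) states that the integral of the stress tensor along a complete light ray is a positive operator. It has been derived from entropy inequalities \cite{FLPW} and from causality \cite{HKT,KSD}. In conformal field theory it constrains 3-point coefficients \cite{HM}, and through the Ward identities it also constrains scaling dimensions \cite{CD}.

Consider in four spacetime dimensions (4D) a primary field $O$ of dimension $\Delta$ with $k$ undotted and $\bar k$ dotted indices, and put
$$\ell_1=\tfrac12(k+\bar k),\qquad \ell_2=\tfrac12(k-\bar k).$$
Unitarity requires $\Delta\geq\ell_1+2$ if $k\bar k\neq0$, and $\Delta\geq\ell_1+1$ otherwise \cite{M77}. Equality characterizes conserved currents and free fields, respectively. Not all of these representations can coexist with a stress tensor. The classical example is the theorem of Weinberg and Witten \cite{WW}, which excludes free fields with $k>2$.

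\medskip

C\'ordova and Diab \cite{CD} evaluated the ANEC on $\langle O^\dagger TO\rangle$ for the types $(k,0)$, $k\leq20$, and $(k,1)$, $k\leq7$. They made two conjectures for general spin. The first is that every type with $|k-\bar k|>4$ has a gap above the unitarity bound, so that there are no conserved currents of such a type. The second, stronger one is $\Delta\geq\max(k,\bar k)$. They also asked for bounds in higher dimensions.

Manenti, Stergiou and Vichi \cite{MSV} extended the computation for $\bar k=0,1$ numerically up to $k=10^3$. They found that it does not support the second conjecture for large $k$, and proposed instead $\Delta\geq\min\big(k,\frac{13k+42}{15}\big)$. Recently, Komargodski, Miscioscia and Popov \cite{KMP} deduced the second conjecture from the assumption that the theory is causal, or has energy bounded below, on a certain pp-wave. They left open whether this assumption can be proved. To our knowledge, no improvement of the unitarity bound for general $(k,\bar k)$ has been derived from the ANEC. The difficulty is that the number of free coefficients in $\langle O^\dagger TO\rangle$ grows with the spin.

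\medskip

In this note we treat all spins at once. Our hypotheses are those of \cite{CD,MSV}: conformal covariance, conservation, the Ward identities and the ANEC. They are spelled out in Sect.\ \ref{Cyl}. In Sect.\ \ref{Low} we prove that
\begin{equation}\label{main}
\Delta\;\geq\; B(\ell_1,\ell_2):=\max_{0\leq\lambda\leq1}\Big(\sqrt{1-\lambda^2}\;|\ell_1|+\sqrt{\lambda(2-\lambda)}\;|\ell_2|\Big).
\end{equation}
This holds in every dimension $d\geq4$, where $(\ell_1,\ell_2,\dots)$ is the highest weight of the spin. The idea is to write a generator of the conformal group as a positive superposition of light-ray integrals, so that the free coefficients never appear. In particular,
\begin{equation}\label{simple}
\Delta\geq\frac{\sqrt3}2\big(\ell_1+|\ell_2|\big),\qquad
\Delta-\ell_1\geq(\sqrt3-1)\Big(\frac{\ell_2^4}{\ell_1}\Big)^{1/3}\quad(\ell_1>0).
\end{equation}
In 4D, the first inequality reads $\Delta\geq\frac{\sqrt3}2\max(k,\bar k)$.

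In Sect.\ \ref{Opt} we show that \eref{main} is optimal in 4D up to an additive constant: for all spins and all $\Delta>B+6$ there is a 3-point function satisfying all the hypotheses. Thus the true slope for large $k$ at fixed $\bar k$ is $\frac{\sqrt3}2$, and not $\frac{13}{15}$. We do not decide the second conjecture of \cite{CD}. Our result shows how much of it follows from this 3-point function.

In Sect.\ \ref{Cur} we prove the first conjecture of \cite{CD} in full. This needs a separate argument, because \eref{main} is weaker than the unitarity bound when $\ell_1$ is much larger than $\ell_2^4$.

\section{Three-point functions on the cylinder}
\label{Cyl}

We work on $\RR\times S^{d-1}$ with the metric $g=-dt^2+dx^2$, where $x$ is a unit vector in $\RR^d$. The null geodesics are
$$\gamma(s)=(t_0+s,\;x\cos s+v\sin s),\qquad v\perp x,\quad |v|=1.$$
Let $\xi$ be a complex conformal Killing field, with Lie derivative $L_\xi g=2\sigma_\xi g$. For a conserved traceless symmetric tensor field $\Theta$ we put
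$$\LL_\xi\Theta=L_\xi\Theta+(d-2)\sigma_\xi\Theta,\qquad q_\xi(\Theta)=\int_{t=0}\Theta(\partial_t,\xi)\,dx.$$
Then $\LL_\xi\Theta$ is again conserved and traceless, and $q_\eta(\LL_\xi\Theta)=q_{[\eta,\xi]}(\Theta)$.

A primary field creates from the vacuum an irreducible unitary positive-energy representation of the universal cover $G$ of the conformal group. Let $\VV$ be the linear span of its energy eigenvectors, and $V$ the subspace of lowest energy $\Delta$. The rotation group acts on $V$ with highest weight $(\ell_1,\ell_2,\dots)$. We denote the generators by $Q_\xi$, so that $Q_\xi^\dagger=Q_{\bar\xi}$, and $H=Q_{\partial_t}$.

The 3-point function $\langle O^\dagger TO\rangle$ encodes the matrix elements $\Theta_{\psi\chi}=\langle\psi,T\chi\rangle$, $\psi,\chi\in\VV$, of the stress tensor with its vacuum value subtracted. These are smooth symmetric tensor fields, depending sesquilinearly on $\psi$ and $\chi$. We call such a family \emph{admissible} if it has the following properties.

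\medskip

(A) $\Theta_{\psi\chi}=\overline{\Theta_{\chi\psi}}$ is conserved and traceless.

(B) Covariance: $\Theta_{\psi,Q_\xi\chi}-\Theta_{Q_{\bar\xi}\psi,\chi}=i\LL_\xi\Theta_{\psi\chi}$.

(C) Ward identities: $q_\xi(\Theta_{\psi\chi})=\langle\psi,Q_\xi\chi\rangle$.

(D) ANEC: for $\Theta=\Theta_{\psi\psi}$ and every null geodesic,
\begin{equation}\label{anec}
\int_0^\pi\sin^d\!s\;\Theta(\dot\gamma,\dot\gamma)\,ds\;\geq\;0.
\end{equation}

\eref{anec} is the ANEC of Minkowski space, written on the cylinder \cite{R,IIM}. Indeed, if $\Omega^{-2}g$ is the flat metric of a Poincar\'e patch, then the stress tensor, the two tangent vectors and the affine parameter contribute the factors $\Omega^{d-2}$, $\Omega^4$ and $\Omega^{-2}$. Along a light ray crossing the patch, $\Omega$ is proportional to $\sin s$.

Nothing else about the theory will be used.

\section{The lower bound}
\label{Low}

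If $\psi$ is an energy eigenvector, then $\Theta_{\psi\psi}$ is stationary. The bound is therefore a statement about classical tensor fields. We write $E=q_{\partial_t}(\Theta)$, and $J_i$ for the charge of the rotation in the plane $(x_{2i-1},x_{2i})$.

\medskip

{\bf Proposition 1:} {\it Let $d\geq4$, and let $\Theta$ be a smooth, real, stationary, conserved and traceless symmetric tensor field satisfying \eref{anec} on every null geodesic. Then
\begin{equation}\label{class}
E\geq B(J_1,J_2),\qquad E\geq\frac{\sqrt{2m-1}}m\big(|J_1|+\dots+|J_m|\big)\quad(2\leq m\leq d/2).
\end{equation}
In particular, if a primary field has an admissible 3-point function, these inequalities hold with $E=\Delta$ and $J_i=\ell_i$.}

\medskip

The last statement follows by choosing for $\psi$ the normalized highest weight vector of $V$. Since the hypotheses are invariant under reflections of the coordinates, it suffices to prove \eref{class} with $|J_i|$ replaced by $-J_i$. We proceed in four steps.

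\medskip

(i) \emph{A tensor on the sphere.} Decompose $\Theta$ into $\varepsilon=\Theta(\partial_t,\partial_t)$, $j(v)=\Theta(\partial_t,v)$ and $\Sigma(v,v)=\Theta(v,v)$. Then $\tr\Sigma=\varepsilon$, and $j$ and $\Sigma$ are divergence free on the sphere. Let $n\leq d$ be even, and let $A$ be a real antisymmetric matrix on $\RR^n\subset\RR^d$, extended by zero. Put
$$S_x(v,v)=\varepsilon|v|^2+\Sigma(v,v)+2\langle Ax,v\rangle\,j(v)\qquad(v\perp x),$$
and extend $S_x$ to $\RR^d$ by $S_x(x,\cdot)=0$. The number $\langle Ax,v\rangle$ is constant along each great circle with velocity $v$. A convex combination of \eref{anec} for the two orientations of a half circle gives
\begin{equation}\label{Spos}
\int_0^\pi\sin^d\!s\;S(v,v)\,ds\geq0\qquad\hbox{whenever }|\langle Ax,v\rangle|\leq1.
\end{equation}

Let $\Lambda$ be a symmetric matrix on $\RR^n$ commuting with $A$. The Hessian of $\frac12\langle x,\Lambda x\rangle$ on the sphere is $\Lambda-\langle x,\Lambda x\rangle$. Its pairing with $\Sigma$ integrates to zero, so that $\int\tr(\Lambda\Sigma)=\int\langle x,\Lambda x\rangle\,\varepsilon$. It follows that
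\begin{equation}\label{virial}
\int\tr(\Lambda S_x)\,dx=E\,\tr\Lambda+2\,q_{\Lambda Ax}(\Theta).
\end{equation}
We shall deduce from \eref{Spos} that the left-hand side is non-negative for suitable $A$ and $\Lambda$.

\medskip

(ii) \emph{Reduction to $d=n$.} Extend $S$ to $X\in\RR^d\setminus0$, homogeneously of degree $-d$. For orthonormal $X,Z$, the substitution $u=-\cot s$ turns the integral in \eref{Spos} into $\int S_{X+uZ}(Z,Z)\,du$. Thus \eref{Spos} says that
\begin{equation}\label{xray}
\int_\RR S_{X+uZ}(Z,Z)\,du\geq0\qquad\hbox{if}\quad|\langle AX,Z\rangle|\leq|X\wedge Z|\neq0.
\end{equation}
For $X\in\RR^n\setminus0$ let $S'_X=\int_{\RR^{d-n}}S_{(X,X'')}|_{\RR^n}\,dX''$. This is smooth and homogeneous of degree $-n$. It again satisfies \eref{xray}, because adding $X''$ does not change $\langle AX,Z\rangle$ and does not decrease $|X\wedge Z|$. Radial projection of $S^{n-1}\times\RR^{d-n}$ to $S^{d-1}$ shows that $\tr(\Lambda S')$ and $\tr(\Lambda S)$ have the same integrals over the respective unit spheres.

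To restore transversality, put
$$\varphi=\frac{S'(X,X)}{1-n},\qquad\vartheta=\frac{d\varphi-2S'(X,\cdot)}n,\qquad S''_{ij}=S'_{ij}-\tfrac12(\partial_i\vartheta_j+\partial_j\vartheta_i).$$
Euler's identity gives $\vartheta(X)=\varphi$, and then $S''_X(X,\cdot)=0$. The subtracted term does not contribute to line integrals. Nor does it contribute to the integral over $S^{n-1}$: since $\vartheta$ has degree $1-n$, the boundary terms cancel when $\partial_i\vartheta_j$ is integrated over a spherical shell. Replacing $S$ by $S''$, we may therefore assume $d=n$ in \eref{Spos} and in the left-hand side of \eref{virial}.

\medskip

(iii) \emph{Positive weights.} Assume $|Ax|>1$ on $S^{n-1}$. On the unit tangent bundle, the measure $\delta(\langle Ax,v\rangle-1)\,dx\,dv$ is invariant under the geodesic flow. For a great circle in its support and any linear form $l$, we have $\oint l(x)^nS(v,v)\,ds\geq0$, by \eref{Spos} applied to the two arcs between the zeros of $l$. If $h$ is a positive definite quadratic form, then $h^{n/2}$ is a positive multiple of a Gaussian average of such powers $l^n$. Hence, for every positive continuous $\Phi$ that is constant along the flow,
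\begin{equation}\label{weights}
\int\tr(M_xS_x)\,dx\geq0,\qquad M_x=h(x)^{n/2}\int v\otimes v\;\Phi\;\delta(\langle Ax,v\rangle-1)\,dv.
\end{equation}
It remains to obtain the restriction of $\Lambda$ to $x^\perp$ as a positive combination of such $M_x$.

Let $I$ be the complex structure of $\RR^{2m}=\CC^m$. Take $n=2m$, $A=\sqrt{n-1}\,I$, $h=|x|^2$ and $\Phi=1$. Then $v$ has the component $1/\sqrt{n-1}$ along $Ix$, and its remaining $n-2$ components are isotropically distributed with total square $\frac{n-2}{n-1}$. So $M_x$ is a constant multiple of the identity of $x^\perp$. \eref{virial} with $\Lambda=1$ now yields the second inequality in \eref{class}.

\medskip

(iv) \emph{Two planes with different speeds.} Let $n=4$ and $A=I\,\mathrm{diag}(a_1,a_2)$ on $\CC^2$, with $a_i>1$. Define
$$C_\pm=\mathrm{diag}(a_1\pm1,a_2\pm1),\qquad D_\pm=(a_1\pm1)(a_2\pm1),$$
$$h_\pm(x)=\langle x,C_\pm x\rangle,\qquad\omega_\pm=1\pm\langle Ix,v\rangle.$$
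The functions $\omega_\pm$ are constant along the flow. They are positive on the support of the measure, since $v=\pm Ix$ would give $|\langle Ax,v\rangle|>1$. Let $M^\pm_x$ be the tensors in \eref{weights} for $h=h_\pm$ and $\Phi=1/(\omega_\pm^2\,\omega_\mp)$. We claim that on $x^\perp$, with $e=Ix$,
\begin{equation}\label{moments}
M^\pm_x=\pi\Big[D_\pm C_\pm^{-1}+\Big(\frac2{h_\mp}-\frac{D_\pm}{h_\pm}\Big)\,e\otimes e\Big].
\end{equation}

To see this, let $W$ be the plane orthogonal to $x$ and $e$, and write $Ax=\alpha e+w$ with $w\in W$. Then $h_\pm=\alpha\pm1$. For either sign, use the stereographic coordinate $y\in W$ defined by
$$\frac v{\omega_\pm}=y\pm\frac{1-|y|^2}2\,e.$$
One has $\omega_\pm=2/(1+|y|^2)$, $\omega_\mp=|y|^2\omega_\pm$, $dv=\omega_\pm^2\,d^2y$, and
$$\langle Ax,v\rangle-1=\mp\tfrac12\,\omega_\pm N(y),\qquad N(y)=h_\pm|y|^2\mp2\langle w,y\rangle-h_\mp.$$
On the circle $N=0$, one has $v/\omega_\pm=y+e\,(1-\langle w,y\rangle)/h_\pm$. Therefore
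$$M^\pm_x=2\int\big(h_\pm y+(1-\langle w,y\rangle)\,e\big)^{\otimes2}\,d\nu(y),\qquad d\nu=\delta(N(y))\,\frac{d^2y}{|y|^2}.$$

We integrate along the chords through $y=0$, as in Malmheden's form of the Poisson integral \cite{AKS}. On each chord, $N$ has two roots $\rho_+>0>\rho_-$, with $\rho_+\rho_-=-h_\mp/h_\pm$. A root $\rho$ carries the weight $1/\big(|\rho|\,h_\pm(\rho_+-\rho_-)\big)$. The moments of order $0,1,2$ on the chord are thus $1/h_\mp$, $0$, $1/h_\pm$, whatever its direction. Consequently
$$\int d\nu=\frac\pi{h_\mp},\qquad\int y\,d\nu=0,\qquad\int y\otimes y\,d\nu=\frac\pi{2h_\pm}\,1_W,$$
and
$$M^\pm_x=\pi\Big[h_\pm1_W-w\otimes e-e\otimes w+\Big(\frac{|w|^2}{h_\pm}+\frac2{h_\mp}\Big)e\otimes e\Big].$$
On the other hand, $C_\pm e=h_\pm e+w$, and the compression of $C_\pm$ to the complex line $W$ is a number $h'$ with $D_\pm=h_\pm h'-|w|^2$. By the Cayley--Hamilton theorem, $D_\pm C_\pm^{-1}=h_\pm+h'-C_\pm$. Its restriction to $x^\perp$ is $h_\pm1_W-w\otimes e-e\otimes w+h'\,e\otimes e$. This proves \eref{moments}.

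\medskip

It follows that
$$2M^-_x+D_-M^+_x=\pi\Big[2D_-C_-^{-1}+D_-D_+C_+^{-1}+\frac{4-D_-D_+}{h_+}\,e\otimes e\Big].$$
Now let $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$, and choose $a_i^2=(2-\lambda_i)/\lambda_i$. Then $D_-D_+=(a_1^2-1)(a_2^2-1)=4$. The last term vanishes, leaving a constant positive matrix $\mathrm{diag}(\lambda_1',\lambda_2')$ on $\CC^2$. Because $|v|^2=\langle Ax,v\rangle^2$ on the support of the measure, evaluation at $x=(1,0)$ gives $\lambda_1'+2\lambda_2'=a_1^2\lambda_1'$. Hence this matrix is a positive multiple of $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2)$. Eqs.\ (\ref{virial}) and (\ref{weights}) give
\begin{equation}\label{family}
E+\Omega_1J_1+\Omega_2J_2\geq0,\qquad\Omega_i=\lambda_ia_i=\sqrt{\lambda_i(2-\lambda_i)}.
\end{equation}
With $\lambda=\lambda_2$, and the endpoints included by continuity, this completes the proof of Proposition 1.

\medskip

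The first inequality in \eref{simple} is the choice $\lambda=\frac12$. For the second, take $\lambda=\frac12(|\ell_2|/\ell_1)^{2/3}\leq\frac12$, and use $\sqrt{\lambda(2-\lambda)}\geq\sqrt{3\lambda/2}$ and $\sqrt{1-\lambda^2}\geq1-(4-2\sqrt3)\lambda^2$.

\section{Three-point functions close to the bound}
\label{Opt}

From now on $d=4$. We first saturate \eref{family} by classical tensor fields, and then turn these into 3-point functions.

With $A$ as in \eref{family}, the Killing field $\zeta=\partial_t+Ax$ is everywhere spacelike. Put
$$\Theta^A=\frac{4\,\zeta\otimes\zeta-g(\zeta,\zeta)\,g}{g(\zeta,\zeta)^3}.$$
Up to sign, this is the formula for a rigidly rotating conformal fluid \cite{BLLM}, taken at a superluminal velocity. It is traceless, and it is conserved because $\nabla_\zeta\zeta=-\frac12\nabla g(\zeta,\zeta)$. Its energy is positive. On null vectors,
$$\Theta^A(\dot\gamma,\dot\gamma)=\frac{4\,(\langle Ax,v\rangle-1)^2}{g(\zeta,\zeta)^3}\geq0.$$
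On the support of the measure in \eref{weights}, this expression equals $S(v,v)$ and vanishes. So $\Theta^A$ gives equality in \eref{family}.

Consider the convex cone spanned by the charges $(E,J_1,J_2)$ of all $\Theta^A$ and their mirror images. The function $B$ is the support function of the compact convex set
$$\mathcal D=\Big\{\Omega\in[-1,1]^2:\ \sqrt{1-\Omega_1^2}+\sqrt{1-\Omega_2^2}\geq1\Big\}.$$
For each of our tensors, $E+\Omega\cdot J$ is non-negative on $\mathcal D$ and vanishes at a boundary point, so it defines the tangent line there. Every boundary point off the coordinate axes arises in this way, and these half planes have the intersection $\mathcal D$. By duality of convex cones, the closure of our cone is $\{E\geq B(J_1,J_2)\}$. The cone itself then contains every point with $E>B(J_1,J_2)$.

\medskip

Let $\Delta>B(\ell_1,\ell_2)+6$. Since $B(\ell_1+2,\ell_2)\leq B(\ell_1,\ell_2)+2$, some finite positive combination $\Theta^0$ of our tensors has the charges
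\begin{equation}\label{shift}
(E,J_1,J_2)=(\Delta-4,\;\ell_1+2,\;\ell_2).
\end{equation}
It is invariant under time translations and the two rotations, and hence under the centre of $G$. Let $\psi_0$ be the normalized highest weight vector of $V$. Following Berezin's use of coherent states \cite{B}, we define
\begin{equation}\label{coh}
\Theta_{\psi\chi}=\int\langle\psi,u\psi_0\rangle\,\langle u\psi_0,\chi\rangle\;u\Theta^0\;du.
\end{equation}
Here $u$ runs over $G$ modulo its centre, and $u\Theta^0$ is the conformally transformed tensor.

To check convergence, write $u=u_1\,a(\rho_1,\rho_2)\,u_2$. The $u_i$ are products of rotations and time translations, and $a$ consists of two commuting boosts of $\RR^{2,4}$ with rapidities $\rho_1\geq\rho_2\geq0$. We need three estimates.

First, the Haar density is a multiple of $\sinh(\rho_1-\rho_2)\sinh(\rho_1+\rho_2)\sinh^2\!\rho_1\sinh^2\!\rho_2$ \cite{K}, which is $O(e^{6\rho_1})$.

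Second, the null components of $\Theta^0$ extend to a function of two orthogonal null vectors $X,K\in\RR^{2,4}$, representing the point and the direction, on which $G$ acts linearly. This function is homogeneous of degrees $-4$ and $2$, and is $O(|X|^{-4}|K|^2)$ in the Euclidean norm. Null components determine a traceless tensor, so $u\Theta^0=O(e^{6\rho_1})$, uniformly on the cylinder.

Third, $a$ lies in the subgroup generated by $so(2,2)=sl(2,\RR)\oplus sl(2,\RR)$, where its components are $\mathrm{diag}(e^{t_\pm},e^{-t_\pm})$ with $t_\pm=\frac12(\rho_1\pm\rho_2)$. The compact generators $H\pm J_1$ of the two factors are bounded below by $\tau=\Delta-\ell_1$. In an irreducible representation of $sl(2,\RR)$ whose compact generator starts at $\tau'$, matrix elements between weight vectors are $O(e^{-\tau't_\pm})$. Only finitely many such representations contribute for given $\psi\in\VV$. Hence $\langle\psi,u\psi_0\rangle=O(e^{-\tau\rho_1})$.

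Since $B\geq\ell_1$, we have $\tau>6$, and \eref{coh} converges uniformly. The representation is also square integrable. By the orthogonality relations we can normalize $du$ so that $\int\langle\psi,u\psi_0\rangle\langle u\psi_0,\chi\rangle\,du=\langle\psi,\chi\rangle$.

\medskip

Properties (A) and (D) are inherited from the tensors $u\Theta^0$, which are pointwise non-negative on null vectors. Property (B) follows from the invariance of $du$, at first in the sense of distributions. It expresses all derivatives of $\Theta_{\psi\chi}$ through other matrix elements, which are continuous. Thus $\Theta_{\psi\chi}$ is smooth.

For (C), decompose $Y(u)=u^{-1}Q_\xi u=Y_0+\sum_\alpha c_\alpha E_\alpha$ into a part $Y_0$ in the span of $H,J_1,J_2$ and multiples of root vectors. By the symmetries of $\Theta^0$ we have $q_\xi(u\Theta^0)=\mu(Y_0)$, where $\mu$ is the weight (\ref{shift}). Take as positive root vectors the four generators that lower the energy and the two raising operators of $so(4)$. They annihilate $\psi_0$, and their roots add up to $(-4,2,0)$. Now
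$$\langle\psi,Q_\xi\chi\rangle=\int\langle\psi,u\psi_0\rangle\,\langle\psi_0,Y(u)\,u^{-1}\chi\rangle\,du.$$
The negative roots do not contribute, and $Y_0$ contributes through the weight $(\Delta,\ell_1,\ell_2)$ of $\psi_0$. For $\alpha>0$, the right derivative $\partial_\alpha$ along $E_\alpha$ satisfies
$$\partial_\alpha\langle\psi,u\psi_0\rangle=0,\qquad\partial_\alpha\langle\psi_0,u^{-1}\chi\rangle=-\langle\psi_0,E_\alpha u^{-1}\chi\rangle,\qquad\partial_\alpha c_\alpha=\alpha(Y_0).$$
Since $Y=O(e^{2\rho_1})$, we may integrate by parts. This replaces $c_\alpha E_\alpha$ by $\alpha(Y_0)$. Altogether $Y$ is replaced by $\mu(Y_0)$, which is (C). We have shown:

\medskip

{\bf Proposition 2:} {\it In 4D, an admissible 3-point function exists for every type $(k,\bar k)$ and every $\Delta>B(\ell_1,\ell_2)+6$. Thus the infimum of the admissible dimensions lies between $B(\ell_1,\ell_2)$ and $B(\ell_1,\ell_2)+6$.}

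\medskip

For $\bar k=0$ one has $B=\frac{\sqrt3}2k$, and $B+6<\frac{13k+42}{15}$ for $k\geq5000$. The formula proposed in \cite{MSV} therefore cannot be the ANEC bound for all $k$. Similarly, $B-\ell_1\to0$ when $\ell_1\to\infty$ at fixed $\ell_2$. So for fixed $|k-\bar k|>12$ and large spin, there are admissible 3-point functions with $\Delta<\max(k,\bar k)$. We do not claim that they occur in a quantum field theory.

\section{Application: The gap for chiral currents}
\label{Cur}

We return to the first conjecture of \cite{CD}. Let $\Delta_0$ denote the unitarity bound.

\medskip

{\bf Proposition 3:} {\it For every $(k,\bar k)$ with $|k-\bar k|>4$ there is a number $\delta>0$, depending only on $k$ and $\bar k$, such that every primary field of this type with an admissible 3-point function has $\Delta\geq\Delta_0+\delta$. In particular, no conserved current of this type can coexist with a stress tensor satisfying the ANEC.}

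\medskip

The threshold is sharp, because free theories contain conserved currents with $|k-\bar k|\leq4$ \cite{CD}. By a reflection we may assume $k>\bar k+4$. For $\bar k=0$, Proposition 1 gives $\delta=\frac{\sqrt3-1}2k-1$. It also gives an explicit $\delta$ whenever $\ell_2^4\geq21\,\ell_1$. The following argument covers all $\bar k\geq1$, where $\Delta_0=\ell_1+2$, but gives no value for $\delta$. It reduces the problem to an expansion in free-field structures, of the kind known for symmetric currents \cite{HM,Z}.

\medskip

(i) \emph{Passage to the unitarity bound.} The generators that raise the energy form the space $\pp$ of all $Q_\xi$ with
\begin{equation}\label{raise}
\xi=e^{-it}(f\,\partial_t+i\nabla f),\qquad\sigma_\xi=-ie^{-it}f,\qquad f\hbox{ linear on }\RR^4.
\end{equation}
The module $\VV$ is a quotient of $\mathcal N=\mathrm{Sym}(\pp)\otimes V$. The space $\mathcal N$ does not depend on $\Delta$, while the generators and the scalar product depend polynomially on $\Delta$. We regard $\Theta$ as a form on $\mathcal N$. By (B) and induction on the level, each $\Theta_{\psi\chi}$ is obtained from the restriction of $\Theta$ to $V\times V$ by differential operators that are polynomial in $\Delta$. This restriction is stationary and rotation covariant, so it lies in a fixed finite-dimensional space.

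Suppose there are admissible 3-point functions for a sequence of dimensions converging to $\Delta_0$, possibly a constant one. Rescale them by positive factors so that the restrictions have norm one. These factors are bounded, by (C) for $\xi=\partial_t$. A subsequence converges to a form $\Theta\neq0$ on $\mathcal N$ at $\Delta=\Delta_0$. It satisfies (A), (B), (D) and
\begin{equation}\label{weakward}
q_\xi(\Theta_{\psi\chi})=c\,\langle\psi,Q_\xi\chi\rangle\qquad\hbox{for some }c\geq0.
\end{equation}
We shall show that any such $\Theta$ vanishes.

\medskip

(ii) \emph{Harmonics.} At fixed time, a traceless symmetric tensor is equivalent to the function $F(x,v)=\Theta(\dot\gamma,\dot\gamma)$, a polynomial of degree at most 2 in the unit vector $v$. Let $z=x_1+ix_2$ and $z'=x_3\pm ix_4$. The Killing field $R=z\nabla z'-z'\nabla z$ satisfies $Rz=0$, and $L=\langle R,v\rangle$ is constant along great circles. The highest weight vectors of $SU(2)\times SU(2)$ with spins $(a,b)$ are
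\begin{equation}\label{hw}
F=L^q\,p(\partial_s)\,z^r,\qquad q=|a-b|\leq2,\quad r=2\min(a,b),\quad\deg p\leq2-q.
\end{equation}
Here $\partial_s$ generates the geodesic flow, and the sign in $z'$ is fixed by that of $a-b$. Indeed, these functions span a space of dimension $\min(3-q,r+1)$. By Frobenius reciprocity this is the full multiplicity, since the fibre carries the spins $0,1,2$ of $SO(3)$.

Let $q$ of the two vector fields $\xi_1,\xi_2$ be equal to $\bar R$, and the others to $\partial_t$. The functional
$$X_{q,r}(\Theta)=\int_{t=0}\bar z^r\,\Theta(\xi_1,\xi_2)\,dx$$
vanishes on all types other than $(a,b)$. Moreover, a stationary conserved tensor of the form (\ref{hw}) with $X_{q,r}=0$ is zero. For $q=2$ this is immediate. For $q=1$ one gets $j=0$, while $\Sigma$ is a multiple of the symmetrized gradient of $z^rR$. For $q=0$ one gets $\varepsilon=0$, while $j$ is a gradient and $\Sigma$ is the traceless part of a Hessian. In both cases the remaining tensors are divergence free, hence orthogonal to themselves. Thus each type occurs at most once among the stationary conserved tensors, and it is detected by $X_{q,r}$.

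\medskip

(iii) \emph{The null vectors decouple.} At $\Delta_0$, the subspace $U\subset\pp\otimes V$ of type $(k-1,\bar k-1)$ consists of null vectors \cite{M77}. Let $\chi\in U$. The average of \eref{anec} for $\Theta_{\chi\chi}$ over all $(x,v)$ is a multiple of its energy, which vanishes by \eref{weakward}. Hence each of these integrals vanishes. By the Cauchy--Schwarz inequality, so do those of $\Theta_{\psi\chi}$ for $\psi\in V$.

These tensors $\Theta_{\psi\chi}$ have the time dependence $e^{-it}$, and span a rotation invariant space in which only odd $r$ occur. Let (\ref{hw}) be a highest weight vector in this space. Writing $z(s)=z_+e^{is}+z_-e^{-is}$, we obtain
$$L^q\sum_{m\ {\rm odd},\ |m|\leq r}\binom r{\frac{r+m}2}\,z_+^{\frac{r+m}2}z_-^{\frac{r-m}2}\;p(im)\int_0^\pi\sin^4\!s\;e^{i(m-1)s}\,ds=0.$$
The monomials are linearly independent, and the integral is non-zero for $m=\pm1,\pm3$. For $r\geq3$ this forces $p=0$. For $r=1$ it forces $p(\partial_s)z=0$. Therefore $\Theta$ vanishes on $V\times U$.

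\medskip

(iv) \emph{There are at most five solutions.} Consider the rotation covariant maps $\theta$ from $\bar V\otimes V$ to the stationary conserved traceless tensors. By (B), such a map extends to $V\times(\pp\otimes V)$ as $(\psi,Q_\xi\otimes\chi)\mapsto i\LL_\xi\theta(\psi,\chi)$. Let $\mathcal Z$ be the space of those $\theta$ for which the extension vanishes on $V\times U$. The space $\bar V\otimes V$ contains once each pair of integer spins $(a,b)$ with $a\leq k$, $b\leq\bar k$. By (ii), each component $\theta_{ab}$ lies in a space of dimension at most one, and is zero if $|a-b|>2$.

We claim that $\theta\in\mathcal Z$ is determined by its components with $a+b\leq2$. Otherwise, take $\theta\neq0$ for which these vanish, and a component $\theta_{ab}\neq0$ with $a+b$ minimal. Then $a+b>2$ and $a,b\geq1$. Represent the first $SU(2)$ factor of $\bar V$, $\pp$ and $V$ by binary forms in $y$, $\lambda$ and $\eta$. Then $U$ is embedded by multiplication with $\lambda\wedge\eta$. The highest weight vector of spin $a-\frac12$ in $\bar V\otimes U$ is
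$$(\lambda\wedge\eta)\,(y\wedge\eta)^{k-a}\,y_1^a\,\eta_1^{a-1}.$$
It involves only the spins $a-1$ and $a$ of $\bar V\otimes V$. Its spin $a$ part is non-zero, because the vector is not divisible by $(y\wedge\eta)^{k-a+1}$. The same holds for the second $SU(2)$ factor. By minimality, only $\theta_{ab}$ contributes to the extension on the product of the two vectors.

The type $(a-\frac12,b-\frac12)$ occurs just once in $\pp\otimes(a,b)$. It follows that this type is absent from $\LL_\xi\Theta'$ for all $\xi$ in \eref{raise}, where $\Theta'$ is the highest weight vector in the image of $\theta_{ab}$. However, for $f=\bar z$,
\begin{equation}\label{lower}
X_{q,r-1}(\LL_\xi\Theta')=i\,(a+b-2)\,X_{q,r}(\Theta')\neq0.
\end{equation}

To verify \eref{lower}, put $\varphi=\Theta'(\xi_1,\xi_2)$, so that
$$(\LL_\xi\Theta')(\xi_1,\xi_2)=\xi\varphi+2\sigma_\xi\varphi-\Theta'([\xi,\xi_1],\xi_2)-\Theta'(\xi_1,[\xi,\xi_2]).$$
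Since $\mathrm{div}(f^{r-1}\nabla f)=-(r+2)f^r$, the first two terms contribute $i(r+2)-2i$ times $X_{q,r}(\Theta')$. Further, $[\xi,\bar R]=0$ and $[\xi,\partial_t]=i\xi$. Each of the $2-q$ slots containing $\partial_t$ therefore contributes $-iX_{q,r}(\Theta')$. The accompanying term $\int f^{r-1}\Theta'(\nabla f,\xi_j)$ vanishes, because $\Theta'(\cdot,\xi_j)$ is a stationary conserved current. As $r+q=a+b$, this gives \eref{lower}. The contradiction proves the claim.

There are six components with $a+b\leq2$, or five if $\bar k=1$. They cannot all be chosen freely. Namely, if $\theta_{10}=\theta_{01}=0$, then the rotation charges of $\theta(\psi,\chi)$ vanish, and its energy is $c'\langle\psi,\chi\rangle$. For a field $\xi'$ that lowers the energy, $q_{\xi'}(\LL_\xi\theta)=q_{[\xi',\xi]}(\theta)$ is then $c'\langle\psi,\chi\rangle$ times a non-degenerate pairing of $\xi'$ and $\xi$. This can vanish on $V\times U$ only if $c'=0$, that is, $\theta_{00}=0$. Hence
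\begin{equation}\label{dim}
\dim\mathcal Z\leq5,\qquad\hbox{and}\quad\dim\mathcal Z\leq4\quad\hbox{if }\bar k=1.
\end{equation}

\medskip

(v) \emph{Free-field structures.} The massless representation $\mathcal F_h$ of helicity $h\in\frac12\mathbb Z$ is realized on polynomials in two doublets $\alpha,\beta$ with $\deg\alpha-\deg\beta=2h$ \cite{MT}. The energy is $1+\frac12(\deg\alpha+\deg\beta)$, and it is lowered by $\partial_{\alpha_i}\partial_{\beta_j}$. As in \cite{FF}, currents occur in products of two such representations. Explicitly,
$$(\alpha_1+\alpha_1')^k\,(\beta_1-\beta_1')^{\bar k}$$
is a primary vector of type $(k,\bar k)$ and energy $\Delta_0$. Its component in $\mathcal F_h\otimes\mathcal F_{h'}$, $h'=\ell_2-h$, is non-zero for $-\bar k\leq2h\leq k$. It defines an isometric intertwiner $\iota_h:\VV\to\mathcal F_h\otimes\mathcal F_{h'}$.

For $|h|\leq1$, the free scalar, Weyl and Maxwell fields provide an admissible stress tensor $T_h$ on $\mathcal F_h$. The second factor is a spectator and needs none. The forms
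$$\Theta^h=\iota_h^*\,(T_h\otimes1)\,\iota_h\qquad(|h|\leq1,\ 2h\geq-\bar k)$$
satisfy (A) and (B), and their restrictions belong to $\mathcal Z$. Their number equals the bound in \eref{dim}.

We evaluate them on the generators of future null infinity of a Poincar\'e patch, labelled by $\vec n\in S^2$. There the integral (\ref{anec}) is a positive multiple of the energy flux. For a free field, the flux smeared with a function $\phi(\vec n)$ acts on one-particle states as multiplication by $p^0\phi(\vec p/p^0)$ \cite{ST,HM}.

Under the Poincar\'e group, the representation at $\Delta_0$ contains only the spin $\ell_1$, once for each positive mass \cite{M77}. In the rest frame of two particles with helicities $h$ and $h'$, the angular momentum $\vec n\cdot\vec S$ along the direction $\vec n$ of the first particle is
$$m_h=h-h'=2h-\ell_2.$$
Each spin $\geq|m_h|$ occurs once. In the spin $\ell_1$ component, the direction $\vec n$ is distributed according to $\frac{2\ell_1+1}{4\pi}\,\Pi_{m_h}(\vec n)\,d\vec n$, where $\Pi_m(\vec n)$ projects onto $\vec n\cdot\vec S=m$ \cite{JW}. Up to a positive factor independent of $h$, the smeared flux and the spatial momentum of $\Theta^h$ in the rest frame are thus
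\begin{equation}\label{rest}
\int\phi(\vec n)\,\Pi_{m_h}(\vec n)\,d\vec n\qquad\hbox{and}\qquad\int\vec n\;\Pi_{m_h}(\vec n)\,d\vec n.
\end{equation}
As forms on $\VV$, the flux and the momentum are bounded by a multiple of the Minkowski energy, for which $\VV$ is a core. They act by matrices that depend continuously on the total momentum. Linear equations and inequalities between them therefore pass to the matrices (\ref{rest}).

If $\sum_hc_h\Theta^h$ satisfies (D), then $\sum_hc_h\Pi_{m_h}(\vec n)\geq0$. The $m_h$ are distinct, so all $c_h\geq0$. In the same way the $\Theta^h$ are linearly independent, and by \eref{dim} they form a basis of $\mathcal Z$.

\medskip

(vi) \emph{The contradiction.} By (iii), the restriction of the limit $\Theta$ from (i) lies in $\mathcal Z$. Hence $\Theta=\sum_hc_h\Theta^h$ with $c_h\geq0$. \eref{weakward} for the spatial momentum, which vanishes in the rest frame, gives $\sum_hc_h\int\vec n\,\Pi_{m_h}(\vec n)\,d\vec n=0$. Contracting with $\vec S$ and taking the trace, we find
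$$\sum_hc_h\,(2h-\ell_2)=0.$$
But $2h\leq2<\ell_2$. So all $c_h$ vanish and $\Theta=0$. This proves Proposition 3.

\medskip

In summary, the ANEC excludes conserved currents of precisely those types which do not occur in free theories. For arbitrary spin, its consequence for $\Delta$ through $\langle O^\dagger TO\rangle$ is \eref{main}, up to an additive constant of at most 6. A proof of $\Delta\geq\max(k,\bar k)$ would have to use further correlation functions to rule out the structures of Sect.\ \ref{Opt}.

\begin{thebibliography}{99}\small

\bibitem{AKS} M. Agranovsky, D. Khavinson, H.S. Shapiro: Malmheden's theorem revisited. Expo. Math. {\bf 28} (2010) 337.

\bibitem{B} F.A. Berezin: General concept of quantization. Commun. Math. Phys. {\bf 40} (1975) 153.

\bibitem{BLLM} S. Bhattacharyya, S. Lahiri, R. Loganayagam, S. Minwalla: Large rotating AdS black holes from fluid mechanics. JHEP {\bf 09} (2008) 054.

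\bibitem{CD} C. C\'ordova, K. Diab: Universal bounds on operator dimensions from the average null energy condition. JHEP {\bf 02} (2018) 131, arXiv:1712.01089.

\bibitem{FLPW} T. Faulkner, R.G. Leigh, O. Parrikar, H. Wang: Modular Hamiltonians for deformed half-spaces and the averaged null energy condition. JHEP {\bf 09} (2016) 038.

\bibitem{FF} M. Flato, C. Fronsdal: One massless particle equals two Dirac singletons. Lett. Math. Phys. {\bf 2} (1978) 421.

\bibitem{HKT} T. Hartman, S. Kundu, A. Tajdini: Averaged null energy condition from causality. JHEP {\bf 07} (2017) 066, arXiv:1610.05308.

\bibitem{HM} D.M. Hofman, J. Maldacena: Conformal collider physics: energy and charge correlations. JHEP {\bf 05} (2008) 012.

\bibitem{IIM} N. Iizuka, A. Ishibashi, K. Maeda: Conformally invariant averaged null energy condition from AdS/CFT. arXiv:1911.02654.

\bibitem{JW} M. Jacob, G.C. Wick: On the general theory of collisions for particles with spin. Ann. Phys. {\bf 7} (1959) 404.

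\bibitem{K} A.W. Knapp: Representation Theory of Semisimple Groups. Princeton University Press, 1986.

\bibitem{KMP} Z. Komargodski, A. Miscioscia, F.K. Popov: Regge's Inferno. arXiv:2603.10197.

\bibitem{KSD} P. Kravchuk, D. Simmons-Duffin: Light-ray operators in conformal field theory. JHEP {\bf 11} (2018) 102, arXiv:1805.00098.

\bibitem{M77} G. Mack: All unitary ray representations of the conformal group $SU(2,2)$ with positive energy. Commun. Math. Phys. {\bf 55} (1977) 1.

\bibitem{MT} G. Mack, I. Todorov: Irreducibility of the ladder representations of $U(2,2)$ when restricted to the Poincar\'e subgroup. J. Math. Phys. {\bf 10} (1969) 2078.

\bibitem{MSV} A. Manenti, A. Stergiou, A. Vichi: Implications of ANEC for SCFTs in four dimensions. JHEP {\bf 01} (2020) 093, arXiv:1905.09293.

\bibitem{R} F. Rosso: Global aspects of conformal symmetry and the ANEC in dS and AdS. arXiv:1912.08897.

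\bibitem{ST} N.A. Sveshnikov, F.V. Tkachov: Jets and quantum field theory. Phys. Lett. B {\bf 382} (1996) 403.

\bibitem{WW} S. Weinberg, E. Witten: Limits on massless particles. Phys. Lett. B {\bf 96} (1980) 59.

\bibitem{Z} A. Zhiboedov: A note on three-point functions of conserved currents. arXiv:1206.6370.

\end{thebibliography}

\end{document}
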